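\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{palatino}
\usepackage{tcolorbox}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\np}{\mbox{\bf NP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}[1]{\mathbf{#1}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Rainbow}{\textnormal{\textsc{Rainbow}}}
\newcommand{\RainbowIS}{\textnormal{\textsc{RainbowIS}}}
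\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Lab}{Lab}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}

\title{Super-Polylogarithmic Inapproximability\\ of Rainbow Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph is \emph{rainbow} $q$-colorable if its vertices can be split into $q$ classes, each of which meets every hyperedge.

We prove that for infinitely many $k$, it is quasi-$\np$-hard to color a rainbow $(k-3\lfloor\sqrt{k}\rfloor)$-colorable $k$-uniform hypergraph on $n$ vertices with $2^{(\log n)^{\Omega(1)}}$ colors, or even to find an independent set of density $2^{-(\log n)^{\Omega(1)}}$. For every large $k$, the same holds for rainbow $(k-O(k^{2/3}))$-colorable hypergraphs. Austrin, Bhangale and Potukuchi (SODA 2020) proved $\np$-hardness of coloring with two colors under the guarantee $k-2\lfloor\sqrt{k}\rfloor$.

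The reduction is a direct sum of long codes over alphabets of polylogarithmic size. Its analysis uses the parallel repetition theorem and two short entropy arguments.
\end{abstract}

\section{Introduction}

Let $\calH$ be a $k$-uniform hypergraph on $n$ vertices, so that each hyperedge is a set of $k$ vertices. A set of vertices is \emph{independent} if it contains no hyperedge, and a $c$-\emph{coloring} is a partition of the vertices into $c$ independent sets.

For $k\ge3$, the known efficient algorithms need $n^{\Omega(1)}$ colors even when $\calH$ is $2$-colorable (see, e.g.,~\cite{KNS01}). Hardness results long remained at most polylogarithmic in $n$, because of the size of the long code. This barrier was passed by Guruswami et al.~\cite{GHHSV17} using a shorter code. Khot and Saket~\cite{KS17} then showed that it is quasi-$\np$-hard\footnote{That is, 3SAT on formulas of size $N$ reduces to the problem in deterministic time $2^{(\log N)^{O(1)}}$.} to color a $2$-colorable $12$-uniform hypergraph with $2^{(\log n)^{\Omega(1)}}$ colors. Both the uniformity and the exponent were later improved~\cite{Var15,Hua15}.

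A much stronger promise than $2$-colorability is rainbow colorability, whose use in this context goes back to~\cite{AGH17}.

\begin{definition}[Rainbow Coloring]
A \emph{rainbow $q$-coloring} of a hypergraph is a map from its vertices to a set of $q$ colors whose restriction to each hyperedge is onto.
\end{definition}

For $q=2$ this is an ordinary $2$-coloring. Since colors can be merged, the promise gets stronger as $q$ grows, and at $q=k$ it allows a $2$-coloring to be found in polynomial time~\cite{McD93,GL15}. We ask how close to $q=k$ super-polylogarithmic hardness persists. We consider two gap problems, in which $k$ and $q$ are constants while $c$ and $\delta$ may depend on $n$.

\begin{definition}[$\Rainbow(k,q,c)$ and $\RainbowIS(k,q,\delta)$]
The input to $\RainbowIS(k,q,\delta)$ is a $k$-uniform hypergraph $\calH$ on $n$ vertices, and the task is to decide which of the following holds:
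\begin{description}
\item[Yes:] $\calH$ has a rainbow $q$-coloring.
\item[No:] Every set of at least $\delta n$ vertices contains a hyperedge.
\end{description}
In $\Rainbow(k,q,c)$, the No case is instead that $\calH$ has no $c$-coloring.
\end{definition}

Hardness of $\RainbowIS(k,q,\delta)$ implies hardness of $\Rainbow(k,q,c)$ for all $c\le1/\delta$.

\subsection{Related work}

Guruswami and Lee~\cite{GL15} proved that $\RainbowIS(k,\lfloor k/2\rfloor,\delta)$ is $\np$-hard for all constants $k\ge4$ and $\delta>0$. Brakensiek and Guruswami~\cite{BG16} conjectured that $2$-coloring is $\np$-hard already at $q=k-1$. In~\cite{BG17} they derived the independent set version, for constant $\delta$, from a conjecture on ``V label cover''.

The work closest to ours is that of Austrin, Bhangale and Potukuchi~\cite{ABP20}, who proved that $\Rainbow(k,k-2\lfloor\sqrt k\rfloor,2)$ is $\np$-hard for $k\ge6$. For $c=o(k)$ colors they obtained hardness under a weaker promise, in which each hyperedge sees most, but not necessarily all, of $k-o(k)$ colors. Their instances have independent sets of density close to $1/2$. Guruswami and Sandeep~\cite{GS19} later proved $\np$-hardness of $\Rainbow(k,k-1,2)$ for $k\le6$.

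There has been recent progress on the case $k=3$, $q=2$. Fei, Minzer and Wang~\cite{FMW26} proved $\np$-hardness for independent sets of any constant density, and Bhangale, Krishna Priya KM and Rubin-Toles~\cite{BKR26} proved quasi-$\np$-hardness for $(\log n)^{\Omega(1)}$ colors.

On the algorithmic side, Bhattiprolu, Guruswami and Lee~\cite{BGL15} color rainbow $(k-\ell)$-colorable hypergraphs with $\tilde O(n^{O(\ell^2/k)})$ colors, which is useful when $\ell\ll\sqrt k$. They also showed that at $\ell=\sqrt k$ it is Unique Games-hard to beat a random $2$-coloring, if a small fraction of the hyperedges may violate the promise.

\subsection{Our Results}

We obtain hardness of the strength of~\cite{KS17} with $q=k-o(k)$. To our knowledge, no super-polylogarithmic bound was known for any $q>k/2$. The main theorem turns a cover of an abelian group by subgroups into a hardness result.

\begin{theorem}\label{thm:main}
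There is an absolute constant $\alpha>0$ with the following property. Let $G$ be an abelian group of order $q$ that is the union of $t\ge2$ subgroups of order $d\ge2$, and let $k\ge t(d+1)+d$. Then
\[
\RainbowIS\Big(k,\;q,\;2^{-(\log n)^{\alpha/t}}\Big)
\]
is quasi-$\np$-hard.
\end{theorem}

Covering a plane by the lines through the origin gives the first corollary.

\begin{corollary}\label{cor:sqrt}
Let $p$ be a prime power and $k=p^2+3p+1$. For some $\beta=\Omega(1/\sqrt k)$, $\RainbowIS\big(k,k-3\lfloor\sqrt k\rfloor,2^{-(\log n)^{\beta}}\big)$ is quasi-$\np$-hard. Hence so is $\Rainbow\big(k,k-3\lfloor\sqrt k\rfloor,2^{(\log n)^{\beta}}\big)$.
\end{corollary}

The second corollary applies to all large uniformities.

\begin{corollary}\label{cor:all}
$\RainbowIS\big(k,q,2^{-(\log n)^{\beta}}\big)$ is quasi-$\np$-hard
\begin{enumerate}
\item for every sufficiently large $k$, with $q=k-O(k^{2/3})$ and $\beta=\Omega(k^{-1/3})$;
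\item for every $\epsilon\in(0,1)$ and $k\ge k_0(\epsilon)$, with $q\ge(1-\epsilon)k$ and $\beta=\Omega(\epsilon)$.
\end{enumerate}
\end{corollary}

Compared with~\cite{ABP20}, the number of colors rises from $2$ to $2^{(\log n)^{\Omega(1)}}$, and the hardness extends to independent sets. The promise is somewhat weaker: $k-q$ is about $3\sqrt k$ for the uniformities in Corollary~\ref{cor:sqrt} and $O(k^{2/3})$ in general, against $2\sqrt k$ in~\cite{ABP20}. Our results therefore do not contain theirs. Quasi-polynomial time is needed only because $\delta$ tends to zero. For constant $\delta$ our reduction runs in polynomial time.

\subsection{Overview of Proof Ideas}

Write $G=H_1\cup\dots\cup H_t$. A vertex of our hypergraph is an array with $M$ rows and $t$ columns. An entry in column $g$ is a position in a long code over $H_g$. It consists of a \emph{question}, which is a tuple of Label Cover variables, and a string over $H_g$ indexed by the possible answers. A labeling of the variables selects one symbol from each string, and the color of the vertex is the sum of these symbols in $G$. Summing long codes in this way is the direct sum construction used by Chan~\cite{Cha16}.

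We must find a hyperedge inside any set of density $\delta$. Start from a vertex $z$ of the set, and suppose that its color is $c$. However we replace column $g$ of $z$, the color stays in the coset $c+H_g$, and these $t$ cosets cover $G$. So we build the hyperedge from $t$ \emph{teams}. The members of team $g$ agree with $z$ outside column $g$, and their job is to cover $c+H_g$. Each team draws its own column afresh.

The members of a team differ from one another in a single string. We show that every set of strings of density $\delta$ has $d+1$ members that display all $d$ symbols, except at $O(\log(1/\delta))$ \emph{noisy} coordinates. If the labeling selects a noisy coordinate, the team fails. To deal with this we add $d$ \emph{substitutes}, which are modifications of $z$ that cover the coset of whichever team fails. The division of a hyperedge into many teams with noisy coordinates, plus a few vertices that repair the damage, comes from~\cite{ABP20}. The new points are the use of cosets to coordinate the teams, and the following way of keeping their failures apart.

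Each row has $t$ Label Cover constraints $(u_g,v_g)$. In the rows that we use, the question of $z$ in column $g$ is $u_g$. The question of team $g$ in that column consists of $v_g$ and all $u_{g'}$ with $g'\ne g$. Thus team $g$ sees $v_g$ but not $u_g$, and everybody else sees $u_g$ but not $v_g$. By the soundness of Label Cover, the labels of $v_g$ at which team $g$ fails are inconsistent with the labels of $u_g$ that matter to the others. Consequently at most one team fails under any labeling, and the substitutes can be found inside the dense set.

Since the sets of noisy coordinates have logarithmic size, soundness $1/\mathrm{polylog}(1/\delta)$ is enough in each row, and the long codes have size $2^{\mathrm{polylog}(1/\delta)}$. With a single row such soundness would be useless, as a set of density $\delta$ could consist only of questions that are easy to answer consistently. By parallel repetition, it cannot do this in a noticeable fraction of $M=\mathrm{polylog}(1/\delta)$ rows.

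\subsection{Organization}

Section~\ref{sec:prelims} collects what we need about Label Cover and entropy. Section~\ref{sec:gadget} proves two lemmas on dense sets of strings, one for the teams and one for the substitutes. Section~\ref{sec:hardness} contains the reduction and the proofs of Theorem~\ref{thm:main} and its corollaries. Section~\ref{sec:conclusion} discusses the limits of the method.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$, and $\log$ is to base $2$. Strings are set in bold. For $\V y\in\Sigma^X$, the symbol at coordinate $a$ is $\V y(a)$, and the restriction to $C\subseteq X$ is $\V y|_C$. The \emph{density} of $D\subseteq\Sigma^X$ is $|D|/|\Sigma|^{|X|}$. For a nonnegative function $\kappa$ on $X$ and $F\subseteq X$, we put $\kappa(F)=\sum_{a\in F}\kappa(a)$.

\subsection{Label Cover}

\begin{definition}[Label Cover]
An instance $\calL$ is a bipartite graph with sides $U,V$ and edge set $\Phi$, together with a map $\phi_{u\to v}:[R]\to[L]$ for each $(u,v)\in\Phi$. We call the vertices \emph{variables} and the edges \emph{constraints}. A labeling $\sigma$ gives labels in $[R]$ to $U$ and labels in $[L]$ to $V$. It \emph{satisfies} $(u,v)$ if $\phi_{u\to v}(\sigma(u))=\sigma(v)$.
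\end{definition}

In the repeated game $\calL^{\otimes\ell}$, we draw $\ell$ constraints $(u_i,v_i)$ uniformly and independently. One prover receives all the $u_i$ and returns labels $a_i\in[R]$. The other receives all the $v_i$ and returns labels $b_i\in[L]$. They win if $\phi_{u_i\to v_i}(a_i)=b_i$ for every $i$. Their best winning probability is $\val(\calL^{\otimes\ell})$, and randomized strategies do not increase it.

\begin{theorem}[\cite{AS98,ALMSS98,Raz98}]\label{thm:lc}
Given a 3SAT formula of size $N$ and $\gamma\in(0,1/2]$, one can construct in time $N^{O(\log(1/\gamma))}$ a Label Cover instance $\calL$ with $L\le R\le\gamma^{-O(1)}$ such that:
\begin{description}
\item[Completeness] If the formula is satisfiable, some labeling satisfies all constraints.
\item[Soundness] Otherwise, $\val(\calL^{\otimes\ell})\le\gamma^\ell$ for every $\ell\ge1$.
\end{description}
The implied constants are absolute.
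\end{theorem}

This is the usual construction. By the PCP theorem and the parallel repetition theorem, in the unsatisfiable case the $j$-fold repetition of the clause-versus-variable game has value at most $\eta^j$ for all $j$, where $\eta<1$ is an absolute constant. Let $\calL$ be this repetition for the least $j$ with $\eta^j\le\gamma$. Then $R=7^j$, $L=2^j$, and $\calL^{\otimes\ell}$ is the $j\ell$-fold repetition.

\subsection{Entropy}

Entropy $\Ent$ and relative entropy $\KL$ use natural logarithms. We write $\TV$ for total variation distance, between distributions or between the laws of two random variables. Pinsker's inequality states that $2\TV(P,P')^2\le\KL(P\,\|\,P')$. The next fact is the chain rule.

\begin{fact}\label{fact:chain}
Let $X$ be a finite ordered set, let $|\Sigma|=d$, and let $\V y$ be uniform on a subset of $\Sigma^X$ of density at least $e^{-h}$. Put
\[
\kappa(a)=\ln d-\Ent\big(\V y(a)\,\big|\,(\V y(a'))_{a'<a}\big).
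\]
Then $\kappa\ge0$ and $\kappa(X)\le h$. Moreover, $\kappa(a)$ is the expected relative entropy, with respect to the uniform distribution on $\Sigma$, of the law of $\V y(a)$ given the earlier coordinates.
\end{fact}

\section{Rainbow Gadget for Dense Sets}\label{sec:gadget}

We borrow the term \emph{noisy} from~\cite{ABP20}. Our gadget differs from theirs in having one more string than there are symbols.

\begin{definition}[Noisy coordinates]
Let $|\Sigma|=d$. A coordinate $a\in X$ is \emph{noisy} for the strings $\V y^0,\dots,\V y^d\in\Sigma^X$ if $\{\V y^0(a),\dots,\V y^d(a)\}\ne\Sigma$.
\end{definition}

The first lemma will produce the teams. Gadgets with a number of exceptional coordinates logarithmic in the inverse density were used for hypergraph coloring in~\cite{ABP19}. The proof below is a coordinate-by-coordinate coupling in the style of Marton~\cite{Mar86}.

\begin{lemma}\label{lem:team}
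Let $|\Sigma|=d$ and let $D\subseteq\Sigma^X$ have density at least $e^{-h}$. Then there are $\V y^0,\dots,\V y^d\in D$, not necessarily distinct, with at most $2d^4h$ noisy coordinates.
\end{lemma}

\begin{proof}
Order $X$. We generate the $d+1$ strings together, one coordinate at a time. At coordinate $a$, let $p_i$ be the law of the symbol at $a$ of a uniform element of $D$, conditioned on agreeing with $\V y^i$ on the earlier coordinates. We draw $(\V y^0(a),\dots,\V y^d(a))$ from a coupling of $p_0,\dots,p_d$. Whatever couplings we use, each $\V y^i$ is uniform on $D$.

Put $w(b)=\sum_ip_i(b)$ for $b\in\Sigma$, and call the step \emph{balanced} if $w(b)\ge1$ for all $b$. In a balanced step, consider the matrix with rows $i\in\{0,\dots,d\}$, columns $b\in\Sigma$ and entries $p_i(b)/w(b)$. Its columns sum to $1$ and its rows sum to at most $1$, so one extra column completes it to a doubly stochastic matrix. By Birkhoff's theorem, there is a random bijection from rows to columns with these entries as marginals. If $i$ is sent to $b\in\Sigma$, set $\V y^i(a)=b$. If $i$ is sent to the extra column, set $\V y^i(a)=b$ with probability proportional to $p_i(b)(1-1/w(b))$. Then $\V y^i(a)$ has law $p_i$, and $a$ is not noisy.

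In an unbalanced step we use the independent coupling. Let $\nu$ be the uniform distribution on $\Sigma$ and pick $b$ with $w(b)<1$. Then
\[
\sum_i\TV(p_i,\nu)\ \ge\ \sum_i\Big(\frac1d-p_i(b)\Big)\ >\ \frac1d .
\]
By Pinsker's inequality and Cauchy--Schwarz, $\sum_i\KL(p_i\,\|\,\nu)\ge\frac{2}{d^2(d+1)}$. By Fact~\ref{fact:chain}, the expected total of $\sum_i\KL(p_i\,\|\,\nu)$ over all steps is at most $(d+1)h$. So the expected number of unbalanced steps is at most $d^2(d+1)^2h/2\le2d^4h$, and some outcome has no more than this.
\end{proof}

The second lemma will produce the substitutes. It is important that the function $\kappa$ does not depend on $F$.

\begin{lemma}\label{lem:shift}
Let $H$ be a finite abelian group, let $D\subseteq H^X$ have density at least $e^{-h}$, and let $C\subseteq X$. There is a function $\kappa:X\to[0,\infty)$ with $\kappa(X)\le h$ such that, for $\V y$ uniform on $D$, every $F\subseteq X\setminus C$ and every $b\in H$,
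\[
\TV\big((\V y|_C,\V y|_F),\ (\V y|_C,\V y|_F+b)\big)\le\sqrt{2\kappa(F)}.
\]
Here $b$ is added to every coordinate in $F$.
\end{lemma}

\begin{proof}
Order $X$ so that $C$ comes first, and take $\kappa$ from Fact~\ref{fact:chain}. Let $\V e$ be uniform on $H^F$ and independent of $\V y$. The relative entropy of $(\V y|_C,\V y|_F)$ with respect to $(\V y|_C,\V e)$ is
\[
|F|\ln|H|-\Ent\big(\V y|_F\,\big|\,\V y|_C\big).
\]
This is at most $\kappa(F)$, by the chain rule and because further conditioning does not increase entropy. So the two pairs are within distance $\sqrt{\kappa(F)/2}$. Adding $b$ to $\V e$ does not change the law of the second pair, and the triangle inequality finishes the proof.
\end{proof}

\section{Rainbow Hardness}\label{sec:hardness}

In this section we prove Theorem~\ref{thm:main} in the following quantitative form.

\begin{theorem}\label{thm:quant}
There is an absolute constant $C_0$ with the following property. Let $G,q,t,d,k$ be as in Theorem~\ref{thm:main}. Given a 3SAT formula of size $N\ge2$ and an integer $r\ge r_0(k)$, one can construct in time $N^{r^{C_0t}}$ a $k$-uniform hypergraph $\calH$ such that:
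\begin{description}
\item[Completeness] If the formula is satisfiable, $\calH$ is rainbow $q$-colorable.
\item[Soundness] Otherwise, every set containing at least an $e^{-r}$ fraction of the vertices contains a hyperedge.
\end{description}
\end{theorem}

Write $G=H_1\cup\dots\cup H_t$, and list the elements of each subgroup as $H_g=\{b_{g,1},\dots,b_{g,d}\}$. We assume throughout that $r$ is sufficiently large in terms of $k$.

\subsection{Reduction}

Set
\[
\gamma=r^{-5},\qquad M=r^5,
\]
and let $\calL$ be the instance given by Theorem~\ref{thm:lc}. A \emph{question} $Q$ is a tuple of variables of $\calL$. We write $\Lab(Q)$ for the product of their label sets. For a labeling $\sigma$, we write $\sigma(Q)\in\Lab(Q)$ for the tuple of their labels.

An \emph{array} $z$ has one entry $(Q_{s,g},\V y_{s,g})$ for each row $s\in[M]$ and column $g\in[t]$. Here $Q_{s,g}$ is a question of length at most $t$, and $\V y_{s,g}\in H_g^{\Lab(Q_{s,g})}$. The \emph{color} of $z$ under $\sigma$ is
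\[
z(\sigma)=\sum_{s\in[M]}\sum_{g\in[t]}\V y_{s,g}\big(\sigma(Q_{s,g})\big)\ \in G.
\]
Given a family of arrays, consider the labelings of the variables occurring in it that satisfy every constraint between two such variables. We call the family \emph{rainbow} if, under each of these labelings, its members take all the colors in $G$. Adding arrays to a rainbow family keeps it rainbow. The hypergraph $\calH(\calV,\calE)$ is defined in Figure~\ref{fig:red}.

\begin{figure}[ht!]
\begin{tcolorbox}[colback=white]
\textbf{The distribution $\mu$ on arrays.} Draw constraints $(u_{s,g},v_{s,g})\in\Phi$ uniformly and independently for $s\in[M]$ and $g\in[t]$. Call this collection $\Pi$. Given $\Pi$, generate the entries $(s,g)$ independently as follows.
\begin{enumerate}
\item Toss a fair coin to let $Q_{s,g}$ be either the \emph{short} question $(u_{s,g})$ or the \emph{long} question
\[
(u_{s,1},\dots,u_{s,g-1},\ v_{s,g},\ u_{s,g+1},\dots,u_{s,t}).
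\]
\item Choose $\V y_{s,g}\in H_g^{\Lab(Q_{s,g})}$ uniformly.
\end{enumerate}
The array records only its entries, and not $\Pi$.

\medskip
\textbf{Vertices $\calV$.} Let $n=\big(2|\Phi|\,d^{R^t}\big)^{tM}$. For each array $z$, the number $n\mu(z)$ is an integer, and $\calV$ contains that many copies of $z$.

\medskip
\textbf{Hyperedges $\calE$.} A set of $k$ vertices is a hyperedge if their arrays form a rainbow family.
\end{tcolorbox}
\caption{Reduction to $\RainbowIS(k,q,e^{-r})$.}
\label{fig:red}
\end{figure}

There are $n$ vertices. At most $kMt^2$ variables occur in $k$ arrays, so each candidate hyperedge can be checked by trying at most $R^{kMt^2}$ labelings. We have $|\Phi|\le N^{O(\log r)}$ and $R\le r^{O(1)}$ with absolute implied constants. Hence, for $r\ge r_0(k)$, the construction takes time at most $N^{r^{C_0t}}$ for an absolute constant $C_0$.

\subsection{Analysis}

\begin{lemma}[Completeness]\label{lem:complete}
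If some labeling satisfies all constraints of $\calL$, then $\calH$ is rainbow $q$-colorable.
\end{lemma}

\begin{proof}
Let $\sigma$ be such a labeling, and give each copy of $z$ the color $z(\sigma)$. By the definition of a rainbow family, every hyperedge receives all of $G$.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $\val(\calL^{\otimes\ell})\le\gamma^\ell$ for all $\ell\ge1$, then every $I\subseteq\calV$ with $|I|\ge e^{-r}n$ contains a hyperedge.
\end{lemma}

\begin{proof}
Let $\delta=e^{-r}$, and let $A$ be the set of arrays that have a copy in $I$. Then $\mu(A)\ge\delta$. It is enough to find a rainbow family of at most $t(d+1)+d$ arrays in $A$. Indeed, we can then take a copy in $I$ of each of them and add further vertices of $I$ until there are $k$, since $|I|\ge e^{-r}2^M\ge k$.

In this proof, implied constants may depend on $t$ and $d$. Put
\[
\rho=(t+1)\big(r+\ln(2t)\big),\quad h=\rho+\ln r,\quad m=\lceil2d^4h\rceil,\quad h'=h+t^2m\ln(2R).
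\]
Then $\rho,h,m=O(r)$ and $h'=O(r\log r)$.

\paragraph{The experiment.}
Draw $\Pi$ as in Figure~\ref{fig:red}. Given $\Pi$, draw two arrays independently: the \emph{base} array $z^0$ with entries $(Q_{s,g},\V y_{s,g})$, and a \emph{fresh} array with entries $(Q'_{s,g},\V y'_{s,g})$. For $g\in[t]$, let $z^g$ be $z^0$ with its column $g$ replaced by column $g$ of the fresh array. Note that the coins are independent of $\Pi$, and that given the coins, the strings are uniform and independent of each other and of $\Pi$.

Let $\In$ be the event that $z^0,z^1,\dots,z^t$ all lie in $A$.

\begin{claim}\label{claim:in}
$\Pr[\In]\ge e^{-\rho}$.
\end{claim}

\begin{proof}
Let $p_g=\Pr[z^g\in A\mid\Pi,z^0]$. This is also the probability that $z^0\in A$ given $\Pi$ and the columns of $z^0$ other than $g$. Therefore $\Pr[z^0\in A\text{ and }p_g<\frac{\delta}{2t}]\le\frac{\delta}{2t}$. So with probability at least $\delta/2$, we have $z^0\in A$ and $p_g\ge\frac{\delta}{2t}$ for all $g$. Given $\Pi$ and $z^0$, the arrays $z^1,\dots,z^t$ are independent. Hence $\Pr[\In]\ge\frac\delta2\big(\frac{\delta}{2t}\big)^t\ge e^{-\rho}$.
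\end{proof}

We write $\Pr^*$ and $\E^*$ for probability and expectation conditioned on $\In$.

\paragraph{Teams and substitutes.}
Let $A_{s,g}$ be the set of strings which, put in place of $\V y'_{s,g}$ in $z^g$, give an array in $A$. If $A_{s,g}$ has density at least $e^{-h}$, choose $d+1$ of its members as in Lemma~\ref{lem:team}, by a rule fixed in advance, and let $J_{s,g}\subseteq\Lab(Q'_{s,g})$ be their set of noisy coordinates. Otherwise let $J_{s,g}=\emptyset$. In both cases $|J_{s,g}|\le m$, and $J_{s,g}$ is a function of $z^g$ alone.

Call row $s$ \emph{aligned} if all the base questions $Q_{s,g}$ are short and all the fresh questions $Q'_{s,g}$ are long. For an aligned row, the elements of each $J_{s,g}$ are tuples $(a_1,\dots,a_t)$, and we define
\begin{align*}
B_{s,g}&=\{a_g:(a_1,\dots,a_t)\in J_{s,g}\}\subseteq[L],\\
F_{s,g}&=\phi_{u_{s,g}\to v_{s,g}}^{-1}(B_{s,g})\subseteq[R],\\
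C_{s,g}&=\{a_g:(a_1,\dots,a_t)\in J_{s,g'}\text{ for some }g'\ne g\}\subseteq[R].
\end{align*}
Informally, $F_{s,g}$ contains the labels of $u_{s,g}$ under which team $g$ may fail, and $C_{s,g}$ contains those under which another team may fail. An aligned row $s$ is \emph{good} if the following hold.
\begin{description}
\item[(G1)] Every $A_{s,g}$ has density at least $e^{-h}$.
\item[(G2)] $F_{s,g}\cap C_{s,g}=\emptyset$ for every $g$.
\item[(G3)] For each $i\in[d]$ there is an array $w^i\in A$ that differs from $z^0$ only in the strings of row $s$, and whose string at $(s,g)$, for every $g$, equals $\V y_{s,g}$ on $C_{s,g}$ and equals $\V y_{s,g}+b_{g,i}$ on $F_{s,g}\setminus C_{s,g}$.
\end{description}

\begin{claim}\label{claim:edge}
If some outcome of the experiment has a good row, then $A$ contains a rainbow family of at most $t(d+1)+d$ arrays.
\end{claim}

\begin{proof}
Let $s$ be a good row. Team $g$ consists of the $d+1$ arrays obtained from $z^g$ by putting the chosen members of $A_{s,g}$ in place of $\V y'_{s,g}$. The family consists of the $t$ teams and the substitutes $w^1,\dots,w^d$. All of them lie in $A$.

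Let $\sigma$ be a labeling as in the definition of a rainbow family. Both $u_{s,g}$ and $v_{s,g}$ occur in the family, so $\sigma$ satisfies the constraint between them. The substitutes have the same questions as $z^0$, so $c=z^0(\sigma)$ is defined.

The members of team $g$ agree with $z^0$ outside column $g$, and with each other outside the string at $(s,g)$. Their colors are therefore obtained by adding one common element of $c+H_g$ to the symbols of the chosen strings at coordinate $\sigma(Q'_{s,g})$. So they cover $c+H_g$ unless $\sigma(Q'_{s,g})\in J_{s,g}$, in which case we say that team $g$ \emph{fails}.

Suppose that team $g$ fails. Then $\sigma(v_{s,g})\in B_{s,g}$, so $\sigma(u_{s,g})\in F_{s,g}$, and by (G2) this label is not in $C_{s,g}$. Also $\sigma(u_{s,g'})\in C_{s,g'}$ for every $g'\ne g$. By (G3), $w^i(\sigma)=c+b_{g,i}$ for all $i$, so the substitutes cover $c+H_g$.

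Thus every coset $c+H_g$ is covered, and the union of these cosets is $G$.
\end{proof}

\paragraph{Decoding.}
It remains to find a good row. The soundness of $\calL$ is used only in the next claim. Let $z^{-g}$ denote the tuple of the arrays $z^{g'}$ with $g'\in\{0,1,\dots,t\}\setminus\{g\}$.

\begin{claim}\label{claim:decode}
Fix $g\in[t]$. Suppose that for each aligned row $s$ we have a function $\lambda_s:[R]\to[0,\infty)$ with $\lambda_s([R])\le1$, determined by $s$ and $z^{-g}$. Then
\[
\E^*\Big[\sum_{s\text{ aligned}}\lambda_s(F_{s,g})\Big]\le2r^2 .
\]
\end{claim}

\begin{proof}
Increasing $\lambda_s(1)$ if necessary, we may assume that each $\lambda_s$ is a probability distribution. Draw a label $a_s$ from $\lambda_s$, independently for each aligned row, and let $W$ be the set of aligned rows with $a_s\in F_{s,g}$. We have to bound $\E^*|W|$.

We first show that for every fixed set $T\subseteq[M]$ of size $\ell\ge1$, without conditioning on $\In$,
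\begin{equation}\label{eq:product}
\Pr[T\subseteq W]\le(m\gamma)^\ell .
\end{equation}
Fix all the coins, all the strings, and all constraints of $\Pi$ except $(u_{s,g},v_{s,g})$ for $s\in T$. These $\ell$ constraints remain uniform and independent. We may assume that every row of $T$ is aligned, since otherwise $T\not\subseteq W$.

For $s\in T$, the variable $v_{s,g}$ is used only in the fresh question $Q'_{s,g}$, which is not part of $z^{-g}$. The variable $u_{s,g}$ is used only in the base question $Q_{s,g}$ and in the fresh questions $Q'_{s,g'}$ with $g'\ne g$, none of which is part of $z^g$. Hence $z^{-g}$ is a function of $(u_{s,g})_{s\in T}$, and $z^g$ is a function of $(v_{s,g})_{s\in T}$.

This gives a strategy for $\calL^{\otimes\ell}$. The first prover computes $z^{-g}$ and answers with labels $a_s$ drawn from the $\lambda_s$. The second computes $z^g$ and answers with independent uniform elements of the sets $B_{s,g}$, answering arbitrarily where such a set is empty. Since $|B_{s,g}|\le m$, they win with probability at least $m^{-\ell}$ times the probability that $T\subseteq W$. This proves \eqref{eq:product}.

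Take $\ell=r^2$. A union bound over $T$, as in the standard passage from product bounds to tail bounds (see~\cite{IK10}), gives
\[
\Pr\big[|W|\ge r^2\big]\le\binom{M}{r^2}(m\gamma)^{r^2}\le\Big(\frac{em}{r^2}\Big)^{r^2}\le e^{-r^2}.
\]
By Claim~\ref{claim:in}, $\E^*|W|\le r^2+Me^{\rho-r^2}\le2r^2$.
\end{proof}

\begin{claim}\label{claim:g12}
Conditioned on $\In$, the expected number of aligned rows that violate \textnormal{(G1)} or \textnormal{(G2)} is $O(r^4)$.
\end{claim}

\begin{proof}
The set $A_{s,g}$ does not depend on $\V y'_{s,g}$, and $\In$ implies $\V y'_{s,g}\in A_{s,g}$. So the probability that $\In$ holds while $A_{s,g}$ has density below $e^{-h}$ is at most $e^{-h}$. After conditioning on $\In$, it is at most $e^{\rho-h}=1/r$. Hence at most $tM/r=tr^4$ rows violate (G1) in expectation.

The set $C_{s,g}$ is determined by $z^{-g}$ and has at most $tm$ elements. Apply Claim~\ref{claim:decode} with $\lambda_s$ equal to $\frac1{tm}$ on $C_{s,g}$ and zero elsewhere. It shows that the expected number of aligned rows with $F_{s,g}\cap C_{s,g}\ne\emptyset$ is at most $2tmr^2=O(r^3)$. Now sum over $g$.
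\end{proof}

\begin{claim}\label{claim:g3}
Conditioned on $\In$, the expected number of aligned rows that violate \textnormal{(G3)} is $O(r^4\sqrt{\log r})$.
\end{claim}

\begin{proof}
Fix a row $s$. Let $\In_s$ be the event that $\In$ holds and $s$ is aligned. We may assume that it has positive probability. Write $\V y_g=\V y_{s,g}$ for the base strings of this row, and $\V y_{-g}$ for all of them but $\V y_g$. Let $Z$ consist of all the random choices of the experiment other than $\V y_1,\dots,\V y_t$, and let $J=(J_{s,1},\dots,J_{s,t})$. The pair $(Z,J)$ determines whether $s$ is aligned, and if it is, determines all the sets $F_{s,g}$ and $C_{s,g}$.

\medskip\noindent\emph{Step 1: the conditional law of one string.}
For $s$ aligned, let $D_{s,g}\subseteq H_g^{[R]}$ be the set of strings such that, after putting the string in place of $\V y_g$, all arrays of $z^{-g}$ lie in $A$ and the sets $J_{s,g'}$ with $g'\ne g$ are unchanged. This set is determined by $z^{-g}$. The remaining array $z^g$ does not contain $\V y_g$, so neither its membership in $A$ nor $J_{s,g}$ depends on $\V y_g$. Therefore, conditioned on $\In_s$ and on $(Z,J,\V y_{-g})$, the set $D_{s,g}$ is fixed and $\V y_g$ is uniform on it.

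Call $D_{s,g}$ \emph{sparse} if its density is below $e^{-h'}$. Fix $(Z,\V y_{-g})$ with $s$ aligned. The values of $\V y_g$ for which $\In$ holds are partitioned into classes according to the value of $J$, and $D_{s,g}$ is the class containing $\V y_g$. There are at most $(R^t+1)^{tm}\le(2R)^{t^2m}$ classes, so the sparse ones have total density at most $(2R)^{t^2m}e^{-h'}=e^{-h}$. By Claim~\ref{claim:in},
\begin{equation}\label{eq:sparse}
\Pr^*[s\text{ is aligned and }D_{s,g}\text{ is sparse}]\le1/r .
\end{equation}
If $D_{s,g}$ is not sparse, let $\kappa_{s,g}$ be the function that Lemma~\ref{lem:shift} gives for $D_{s,g}$ and $C_{s,g}$, chosen by a rule fixed in advance. Otherwise let $\kappa_{s,g}=0$. Then $\kappa_{s,g}$ is determined by $z^{-g}$, and $\kappa_{s,g}([R])\le h'$.

\medskip\noindent\emph{Step 2: shifting all the strings.}
In this step all distributions are conditioned on $\In_s$. Consider the random variable
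\[
\Theta=\Big(Z,\ J,\ \big(\V y_g|_{C_{s,g}\cup F_{s,g}}\big)_{g\in[t]}\Big).
\]
For $b\in H_g$, let $\tau_{g,b}$ be the map on tuples of this form that adds $b$ to the $g$-th partial string on $F_{s,g}\setminus C_{s,g}$ and changes nothing else. It is a bijection, because it preserves $(Z,J)$ and these sets depend only on $(Z,J)$. Condition further on $(Z,J,\V y_{-g})$. By Step~1, Lemma~\ref{lem:shift} and the convexity of total variation distance,
\[
\TV(\tau_{g,b}\Theta,\Theta)\le\Delta_{s,g}:=\E\Big[\V 1[D_{s,g}\text{ is sparse}]+\sqrt{2\kappa_{s,g}(F_{s,g})}\ \Big|\ \In_s\Big].
\]
For $i\in[d]$, let $\tau^i=\tau_{1,b_{1,i}}\circ\dots\circ\tau_{t,b_{t,i}}$. Bijections preserve total variation distance, so the triangle inequality gives $\TV(\tau^i\Theta,\Theta)\le\sum_g\Delta_{s,g}$. In particular, $\tau^i\Theta$ lies outside the support of $\Theta$ with probability at most $\sum_g\Delta_{s,g}$.

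Whenever $\tau^i\Theta$ lies in the support, some outcome in $\In_s$ has the same $Z$ and $J$ and has the shifted partial strings. The base array of that outcome lies in $A$ and can serve as $w^i$. A union bound over $i$ gives
\begin{equation}\label{eq:g3}
\Pr[s\text{ violates (G3)}\mid\In_s]\le d\sum_g\Delta_{s,g}.
\end{equation}

\medskip\noindent\emph{Step 3: summing over the rows.}
Multiply \eqref{eq:g3} by $\Pr^*[s\text{ is aligned}]$ and sum over $s$. By \eqref{eq:sparse} and Cauchy--Schwarz, the expectation in the claim is at most
\[
d\sum_{g}\Bigg(\frac Mr+\sqrt{2M\,\E^*\Big[\sum_{s\text{ aligned}}\kappa_{s,g}(F_{s,g})\Big]}\ \Bigg).
\]
Claim~\ref{claim:decode} with $\lambda_s=\kappa_{s,g}/h'$ bounds the inner expectation by $2r^2h'$. The total is at most $dt\big(r^4+2r\sqrt{Mh'}\big)=O(r^4\sqrt{\log r})$.
\end{proof}

Without conditioning, the rows are aligned independently, each with probability $4^{-t}$. By the Chernoff bound and Claim~\ref{claim:in},
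\[
\Pr^*\big[\text{fewer than }4^{-t}M/2\text{ rows are aligned}\big]\le e^{\rho-4^{-t}M/8}\le\tfrac12 .
\]
So conditioned on $\In$, the expected number of aligned rows is at least $4^{-t}r^5/4$. By Claims~\ref{claim:g12} and~\ref{claim:g3}, the expected number of aligned rows that are not good is $o(r^5)$. Hence some outcome has a good row, and Claim~\ref{claim:edge} completes the proof.
\end{proof}

Theorem~\ref{thm:quant} follows from Theorem~\ref{thm:lc} and Lemmas~\ref{lem:complete} and~\ref{lem:sound}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:quant} with $r=\max\{r_0(k),\lceil\log N\rceil\}$. The running time is $2^{(\log N)^{O(1)}}$, and $\log n\le r^{C_0t}\log N\le r^{(C_0+1)t}$. With $\alpha=1/(C_0+1)$ we get $(\log n)^{\alpha/t}\le r$, and so $2^{-(\log n)^{\alpha/t}}\ge e^{-r}$.
\end{proof}

\subsection{Proof of the Corollaries}

Let $p$ be a prime power and $b\ge1$ an integer. The group $G=\F_p^2\times\Z_b$ is the union of the subgroups $\Lambda\times\Z_b$, where $\Lambda$ ranges over the $p+1$ one-dimensional subspaces of $\F_p^2$. Thus Theorem~\ref{thm:main} applies with $t=p+1$ and $d=pb$. It gives hardness with exponent $\beta=\alpha/(p+1)$ for
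\begin{equation}\label{eq:params}
q=p^2b\qquad\text{and every}\qquad k\ge(p^2+2p)b+p+1 .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:sqrt}]
Take $b=1$ in \eqref{eq:params}. For $k=p^2+3p+1$ we have $\lfloor\sqrt k\rfloor=p+1$, so $k-3\lfloor\sqrt k\rfloor=p^2-2\le q$. Merging colors turns a rainbow $q$-coloring into a rainbow $(p^2-2)$-coloring.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Given $k$ and a prime $p$ with $p^2+3p+1\le k$, let $b$ be the largest integer allowed by \eqref{eq:params}. Then $k<(p^2+2p)(b+1)+p+1$ and $b\le k/p^2$, so
\[
k-q<\frac{2k}{p}+p^2+3p+1 .
\]
By Bertrand's postulate, we may choose $p\in[k^{1/3},2k^{1/3}]$ for the first part and $p\in[4/\epsilon,8/\epsilon]$ for the second.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

The statement one would most like is that $\Rainbow\big(k,k-1,2^{(\log n)^{\Omega(1)}}\big)$ is quasi-$\np$-hard for every $k\ge3$. We have not proved this, and no choice of group in Theorem~\ref{thm:main} can give it. Indeed, $t$ subgroups of order $d$ cover at most $t(d-1)+1$ elements, so
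\[
k-q\ge2t+d-1=\Omega(\sqrt q).
\]
The three losses of about $\sqrt k$ in Corollary~\ref{cor:sqrt} come from the color shared by all the cosets, from the extra member of each team, and from the substitutes. Removing the extra members would match the guarantee $k-2\lfloor\sqrt k\rfloor$ of~\cite{ABP20} for these $k$. However, Lemma~\ref{lem:team} is false with only $d$ strings, as the strings in which one symbol is unusually frequent show.

The weaker bound for general $k$ comes from the need for a plane of suitable order. If every interval $[x-f(x),x]$ with $x$ large contains a prime power, where $f\ge1$ is nondecreasing, then \eqref{eq:params} with $b=1$ gives $k-q=O\big(\sqrt k\,f(\sqrt k)\big)$ for all large $k$. Under Cram\'er's conjecture on prime gaps, this is $O(\sqrt k\log^2k)$.

Finally, the exponent $\alpha/t$ depends on $t$ because a long question contains $t$ variables. It would be interesting to obtain an exponent independent of $k$ while keeping $q=k-O(\sqrt k)$.

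\end{document}
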